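\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CR}{\mathcal{CR}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}

\title[Shadowing and periodic points on surfaces]{A Short Proof that Shadowing Forces\\ Periodic Points on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Koropecki and Pujals: a homeomorphism of a compact surface with the shadowing property has a periodic point in every $\epsilon$-transitive component. The argument uses only covering spaces and Brouwer's fixed point criterion for plane homeomorphisms. It also gives a stronger conclusion, namely that periodic points are dense in the chain recurrent set.
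\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to show, by a direct argument, that on a surface the shadowing property produces periodic points near every chain recurrent point.

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. A finite or infinite sequence $\{x_i\}$ with at least two terms is a \emph{$\delta$-pseudo-orbit} if $d(f(x_i),x_{i+1})<\delta$ for each pair of consecutive terms. The \emph{shadowing property} means that to each $\epsilon>0$ there corresponds $\delta>0$ such that any $\delta$-pseudo-orbit $\{x_i\}_{i\in\Z}$ is \emph{$\epsilon$-shadowed} by some point $z$; that is, $d(f^i(z),x_i)<\epsilon$ for all $i$.

The \emph{chain recurrent set} $\CR(f)$ consists of the points that can be joined to themselves by a $\delta$-pseudo-orbit for every $\delta>0$. It is closed and contains the set $\Per(f)$ of periodic points. Two points of $\CR(f)$ lie in the same \emph{$\epsilon$-transitive component} if each can be joined to the other by an $\epsilon$-pseudo-orbit.

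In the absence of expansivity, a point that shadows a periodic pseudo-orbit need not be periodic. Indeed, adding machines have the shadowing property and no periodic orbits at all. Koropecki and Pujals showed that surfaces behave differently. The main result of their paper is the following.

\begin{theorem}[{\cite[Theorem 1.1]{KP}}]\label{th:A}
If a homeomorphism of a compact surface has the shadowing property, then for every $\epsilon>0$ all of its $\epsilon$-transitive components contain periodic points.
\end{theorem}

In \cite{KP} the surface is orientable. Here it may be non-orientable and may have boundary. We obtain Theorem \ref{th:A} from a stronger statement.

\begin{theorem}\label{th:dense}
If a homeomorphism $f$ of a compact surface $S$ has the shadowing property, then $\ol{\Per(f)}=\CR(f)$.
\end{theorem}

The introduction of \cite{KP} asks whether density of periodic orbits survives when expansivity is dropped. Theorem \ref{th:dense}, which we have not found in the literature, answers this in dimension two. Periodic points cannot always be found \emph{inside} each chain transitive class, as shown by the example in \cite{KP} in which one class is a circle carrying an irrational rotation.

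On an arbitrary compact metric space, Moothathu \cite{Moo} proved that shadowing implies density of minimal points in the nonwandering set. For continuum-wise hyperbolic homeomorphisms, which have the shadowing property \cite{ACCV}, density of periodic points in the nonwandering set was asked in \cite[Question 1]{ACCV}, and proved in \cite{CaRe} under an additional hypothesis on holonomies. By Theorem \ref{th:dense}, no such hypothesis is needed on surfaces.

Since the nonwandering set lies between $\Per(f)$ and $\CR(f)$, another result of \cite{KP} follows at once.

\begin{corollary}
If $f$ is as in Theorem \ref{th:dense} and $\Per(f)$ is finite, then $\CR(f)=\Per(f)$. If in addition $f$ is a Kupka-Smale diffeomorphism, it is therefore Morse-Smale.
\end{corollary}

We end this introduction by comparing the two proofs. In \cite{KP}, the shadowing property is lifted to the universal covering, and Brouwer's theorem is applied to a lift of an iterate of $f$ that has a bounded orbit. That argument requires a lift of $f$ commuting with the covering transformations. To reach such a setting, the authors reduce the problem to the annulus or the torus, using Conley's Lyapunov functions, ends compactifications, the Lefschetz-Hopf theorem and an estimate on traces. The Dehn twist classes of the torus are then treated separately.

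We keep their idea of applying Brouwer's theorem to a lift with a bounded orbit, but two changes make the whole reduction unnecessary. First, we shadow on the surface itself, and only afterwards lift the map, one step at a time, along a cycle of small disks (Lemma \ref{lem:cycle}). This works for every surface, even one of infinite type, and for every isotopy class. Second, this freedom allows us to work in the open surface $S\setminus\ol{\Per(f)}$, where any periodic point gives a contradiction. The device of removing the points one is looking for, and applying Brouwer's theorem in the universal covering of what remains, is borrowed from Brown's proof of the Cartwright-Littlewood theorem \cite{Brown}.

\section{Density of periodic points: proof of Theorems \ref{th:A} and \ref{th:dense}}

By a surface we mean a second countable Hausdorff $2$-manifold, possibly with boundary, and not necessarily compact or connected. Simply connected spaces are understood to be connected.

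\subsection{Brouwer's theorem}

The only result from dynamics that we use is the following classical one, which is also used in \cite{KP}. See \cite{Fathi, Franks92} for modern treatments.

\begin{theorem}[Brouwer \cite{Brouwer}]\label{th:brouwer}
If an orientation preserving homeomorphism of the plane has no fixed point, then every point is wandering.
\end{theorem}

We will apply it in the following form.

\begin{corollary}\label{cor:brouwer}
Let $F$ be a homeomorphism of a simply connected surface $P$. If some forward orbit of $F$ lies in a compact set, then $F^2$ has a fixed point.
\end{corollary}

\begin{proof}
We may assume that $\partial P=\emptyset$. Otherwise, attach $\partial P\times[0,\infty)$ along $\partial P$ and extend $F$ by $F\times\id$; a fixed point $(w,t)$ of $F^2$ in the collar gives a fixed point $w\in P$. Thus $P$ is a plane or a sphere, and $F^2$ preserves orientation. In the plane, an accumulation point of a bounded forward orbit of $F^2$ is nonwandering, so Theorem \ref{th:brouwer} applies. In the sphere, a map without fixed points is homotopic to the antipodal map and has degree $-1$, whereas $F^2$ has degree $1$.
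\end{proof}

\subsection{Lifting along a cycle of disks}

The next lemma does not involve the shadowing property. Subscripts in its statement and proof are taken modulo $n$.

\begin{lemma}\label{lem:cycle}
Let $f$ be a homeomorphism of a surface $U$, and let $n\geq 1$. For each $i\in\Z/n\Z$, let $D_i\subset U$ be open and simply connected, and let $B_i\subset D_i$ be compact and connected. Suppose that
\begin{enumerate}
\item $f(B_i)\subset D_{i+1}$ for all $i$;
\item there is a point $z$ such that $f^i(z)\in B_i$ for every integer $i\geq 0$.
\end{enumerate}
Then $f^{2n}$ has a fixed point in $U$.
\end{lemma}

\begin{proof}
Let $V_i$ be the connected component of $U$ containing $D_i$. Since $f$ permutes the components of $U$, condition (1) gives $f(V_i)=V_{i+1}$. For each $i\in\Z/n\Z$, fix a universal covering $\pi_i\colon P_i\to V_i$ and a continuous section $s_i\colon D_i\to P_i$ of $\pi_i$. Such a section exists because $D_i$ is simply connected.

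Pick $b_i\in B_i$. Both $f\circ\pi_i$ and $\pi_{i+1}$ are universal coverings of $V_{i+1}$, and the points $s_i(b_i)$ and $s_{i+1}(f(b_i))$ lie in their respective fibers over $f(b_i)$. Hence there is a homeomorphism $F_i\colon P_i\to P_{i+1}$ sending the first point to the second, with $\pi_{i+1}\circ F_i=f\circ\pi_i$. The maps $F_i\circ s_i$ and $s_{i+1}\circ f$ are lifts of $f|_{B_i}$ that agree at $b_i$. As $B_i$ is connected,
\begin{equation}\label{eq:lift}
F_i\circ s_i=s_{i+1}\circ f\quad\text{on } B_i. \tag{$*$}
\end{equation}

The homeomorphism $F=F_{n-1}\circ\cdots\circ F_0$ of $P_0$ satisfies $\pi_0\circ F=f^n\circ\pi_0$. By (2), we may apply \eqref{eq:lift} at each step of the forward orbit of $z$, which gives
$$F^k(s_0(z))=s_0(f^{kn}(z))\in s_0(B_0)\quad\text{for all }k\geq 0.$$
Since $s_0(B_0)$ is compact, Corollary \ref{cor:brouwer} provides a fixed point of $F^2$. Its image under $\pi_0$ is fixed by $f^{2n}$.
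\end{proof}

\subsection{Proof of Theorem \ref{th:dense}}

Since $S$ is compact, neither the shadowing property nor $\CR(f)$ depends on the choice of a compatible metric. We take $d$ to be a Riemannian distance truncated at $1$, so that the closed balls $\ol{B}(p,\rho)$ with $\rho<1$ are compact and connected.

The set $U=S\setminus\ol{\Per(f)}$ is open, satisfies $f(U)=U$, and contains no periodic point. Suppose for a contradiction that it contains a point $x\in\CR(f)$. We will use the shadowing property twice.

\smallskip
\emph{Step 1: some forward orbit lies in a compact subset of $U$.}
This is a standard argument (compare \cite{Moo}). Choose $\rho>0$ such that $B=\ol{B}(x,\rho)\subset U$. Repeating a sufficiently fine pseudo-orbit from $x$ to $x$, we get a periodic pseudo-orbit, say of period $m$, which is at $x$ at time $0$ and is $\rho$-shadowed by some point $y$. Then $f^{km}(y)\in B$ for all $k\geq0$, so the forward orbit of $y$ lies in the compact set
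$$L=B\cup f(B)\cup\cdots\cup f^{m-1}(B)\subset U.$$

\smallskip
\emph{Step 2: a cycle of disks in $U$.}
Cover $L$ by open disks (half-disks along $\partial S$) contained in $U$. By the Lebesgue number lemma, there is $0<r<1$ such that for each $p\in L$ the ball $\ol{B}(p,2r)$ is contained in one of them, which we call $D(p)$. By uniform continuity, there is $0<\eta<r$ such that $d(p,q)\leq\eta$ implies $d(f(p),f(q))<r$. Finally, let $0<\delta<r$ be such that every $\delta$-pseudo-orbit is $\eta$-shadowed.

Since $L$ is compact, there are $a\geq0$ and $n\geq1$ with $d(f^{a+n}(y),f^a(y))<\delta$. Set $x_i=f^{a+i}(y)$ for $0\leq i<n$, and extend this sequence $n$-periodically. The result is a $\delta$-pseudo-orbit contained in $L$, and it is $\eta$-shadowed by some point $z$. Define
$$B_i=\ol{B}(x_i,\eta)\quad\text{and}\quad D_i=D(x_i).$$
Then $f^i(z)\in B_i\subset D_i\subset U$ for all $i$. Moreover $f(B_i)\subset D_{i+1}$, because for $q\in B_i$ we have
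$$d(f(q),x_{i+1})\leq d(f(q),f(x_i))+d(f(x_i),x_{i+1})<r+\delta<2r.$$
Lemma \ref{lem:cycle}, applied to $f|_U$, gives a periodic point in $U$, which is a contradiction. Thus $\CR(f)\subset\ol{\Per(f)}$. The opposite inclusion holds because $\CR(f)$ is closed and contains $\Per(f)$.
\qed

\subsection{Proof of Theorem \ref{th:A}}

It remains to use the well-known fact that $\epsilon$-transitive components are open in $\CR(f)$ (compare \cite{Franks89}); we include the argument. Let $d$ now be the metric with respect to which the components are defined, let $\Lambda$ be an $\epsilon$-transitive component, and let $x\in\Lambda$. By Theorem \ref{th:dense}, there is a periodic point $p$, say of period $k$, with $d(x,p)<\epsilon/2$. Take an $\epsilon/2$-pseudo-orbit from $x$ to $x$ and replace its last term by $p$. This gives an $\epsilon$-pseudo-orbit from $x$ to $p$. In the other direction, $p,f(p),\dots,f^{k-1}(p),x$ is an $\epsilon$-pseudo-orbit from $p$ to $x$. Hence $p\in\Lambda$.
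\qed

\begin{remark}
Only periodic pseudo-orbits were shadowed, and only in forward time, so both theorems hold under this form of the hypothesis. On the other hand, the argument does not show that a periodic pseudo-orbit is shadowed by a \emph{periodic} orbit, since the point given by Lemma \ref{lem:cycle} need not follow the sets $B_i$.
\end{remark}

\end{document}
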